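# Detecting Galois actions by reduction maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the kernels of the reduction maps, given as an unlabelled family of subgroups, determine a group of Mordell–Weil type together with its Galois action. In particular, an abelian variety over $\overline{\mathbb Q}$ is determined, up to Galois conjugation, by its abstract group of points and the relation "to have the same support". We obtain corresponding results for odd K-groups, and show that a number field is determined by $K_3$, $K_5$ and their reduction maps.

## 1. Introduction

Let $E$ be an elliptic curve over $\overline{\mathbb Q}$. The abstract group $E(\overline{\mathbb Q})$ says nothing about $E$: it is the sum of $(\mathbb Q/\mathbb Z)^2$ and a rational vector space of countably infinite dimension. Every place $w$ of good reduction singles out a subgroup
$$N_w=\ker\bigl(r_w:E(\overline{\mathbb Q})\longrightarrow E_w(\overline{\mathbb F}_p)\bigr).$$
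Such subgroups exist for every abelian variety, for $\overline{\mathbb Q}^{\times}$, and for Quillen's groups $K_{2n+1}(\overline{\mathbb Q})$. We ask how much of the arithmetic they retain.

Banaszak, Gajda and Krasoń [BGK] showed that reduction maps detect linear dependence in odd K-groups and on certain abelian varieties. Weston [We] treated, up to torsion, abelian varieties with commutative endomorphism ring. Jossen [Jo] settled the geometrically simple case, and Jossen and Perucca [JP] found a counterexample in general. The support problem of Erdős, solved in [CS] and [La], compares the reductions of two points. Khare and Prasad [KP] studied homomorphisms of Mordell–Weil groups which specialize at almost all primes. In all these problems the ground field is given, and the two sides are compared at the same prime.

Here we give ourselves neither the ground field, nor the Galois action, nor a correspondence between primes. We show that the kernels recover all three. In order to treat abelian varieties and K-groups together, we use a variant of the Mordell–Weil systems of [BGK]. Such a system consists of a module $B$ over $G=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, a ring $\mathcal O$ of endomorphisms, and subgroups $N_w$, subject to the axioms of Section 2.

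**Theorem A** [Theorem 3.2]. *Let $\varphi$ be an endomorphism of the abstract group $B$. Suppose that, for all $p$ in a set of primes of density one and every $w\mid p$, there is a place $w'\mid p$ with $\varphi(N_w)\subset N_{w'}$. Then $\varphi=\sigma\psi$ for some $\sigma\in G$ and $\psi\in\mathcal O$. If $\varphi\ne0$, then $\sigma$ is unique.*

No continuity of $w\mapsto w'$ is assumed. The proof uses Ribet's Kummer theory [Ri] and the description of reductions by Frobenius elements, as in [Pi]. The use of homotheties close to $1$ follows [BGK]. In the limit, the hypothesis gives a rational function on the space of Kummer homomorphisms. This function is homogeneous of degree zero and regular outside codimension two, so it is constant. A second application of this argument removes the ambiguity by torsion.

Let $A$ be an abelian variety over $\overline{\mathbb Q}$ with good reduction outside a finite set $S$ of rational primes. The *support* of $P\in A(\overline{\mathbb Q})$ is the set of finite places, not above $S$, at which $P$ reduces to zero. Each $\sigma\in G$ gives a bijection $\sigma:A(\overline{\mathbb Q})\to A^\sigma(\overline{\mathbb Q})$.

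**Theorem B** [Theorem 4.4]. *Let $A,A'$ be nonzero abelian varieties over $\overline{\mathbb Q}$ with good reduction outside $S$. For an isomorphism of abstract groups $\varphi:A(\overline{\mathbb Q})\to A'(\overline{\mathbb Q})$, the following are equivalent:*

1. *$\varphi=f\circ\sigma$ for some $\sigma\in G$ and some isomorphism of abelian varieties $f:A^\sigma\to A'$;*
2. *$\varphi$ maps the set of kernels of reduction of $A$ onto that of $A'$;*
3. *two points have the same support if and only if their images under $\varphi$ do.*

Thus an abelian group with one equivalence relation, the relation occurring in the question of Erdős, determines the variety up to conjugation. The Galois action is read off from the automorphisms of this structure (Corollary 4.5).

For K-groups there is also a statement over a fixed number field.

**Theorem C** [Theorems 4.2 and 4.6].

1. *For every $n\ge0$, the group of automorphisms of $K_{2n+1}(\overline{\mathbb Q})$ which permute the kernels of reduction is $\{\pm1\}\times G$.*
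2. *A number field $F$ is determined up to isomorphism by the abstract groups $K_3(F)$ and $K_5(F)$, each with its unlabelled family of reduction maps to finite cyclic groups.*

The closest earlier result that we know is due to Hoshi [Ho]. It characterizes isomorphisms of number fields by their effect on multiplicative groups and subgroups of principal units; for function fields see Uchida [Uc]. In those settings the group already consists of the nonzero elements of the field. Over $\overline{\mathbb F}_p$, a curve is recovered from its position in its abstract Jacobian in [BKT] and [Zi].

Theorem B uses all algebraic points. We do not know whether the unlabelled kernels in a single group $A(F)$ of large rank suffice, since they do not visibly determine the residue characteristics.

## 2. Kummer theory and kernels of reduction

### Notation

- Number fields $L$ are subfields of $\overline{\mathbb Q}$, and $G_L=\operatorname{Gal}(\overline{\mathbb Q}/L)$.
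- $w$ is a finite place of $\overline{\mathbb Q}$, with residue characteristic $p(w)$.
- $l$ is a prime, and $C_l$ is the $l$-primary torsion subgroup of an abelian group $C$.
- $B$ is a discrete $G$-module, $B(L)=B^{G_L}$ and $M=B\otimes\mathbb Q$.
- $V_l=\{(z_k)_{k\ge0}: z_k\in B_l,\ lz_{k+1}=z_k\}$ and $T_l=\{z\in V_l:z_0=0\}$.
- $\mathcal O\subset\operatorname{End}(B)$ is a subring, free of finite rank over $\mathbb Z$ and normalized by $G$, and $D=\mathcal O\otimes\mathbb Q$.
- $F_0$ is a number field such that $G_{F_0}$ commutes with $\mathcal O$.
- $H_L$ is the kernel of the action of $G_L$ on $T_l$.

We are given a finite set $S$ of primes and a subgroup $N_w\subset B$ for every $w$ with $p(w)\notin S$. Only such places are considered below. We impose three conditions on these data.

- **(A1)** $B$ is divisible, and $T_l$ has finite rank $d\ge1$, independent of $l$.
- **(A2)** $\sigma N_w=N_{\sigma w}$ for $\sigma\in G$, and $\mathcal ON_w\subset N_w$.
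- **(A3)** The map $B_l\to(B/N_w)_l$ is bijective for $l\ne p(w)$. Each $P\in B$ has finite order modulo $N_w$ whenever $p(w)$ is sufficiently large.

By (A1), the map $z\mapsto z_0$ identifies $V_l/T_l$ with $B_l$. Four further conditions concern the Galois action. They are required for all $l$ and all $L\supset F_0$.

- **(B1)** $V_l$ is a semisimple $G_L$-module, and $D\otimes\mathbb Q_l\to\operatorname{End}_{G_L}(V_l)$ is an isomorphism. An element of $D$ which preserves every $T_l$ belongs to $\mathcal O$.
- **(B2)** Some element of $G$ acts on $T_l$ as a scalar of infinite order.
- **(B3)** If $\Lambda\subset B(L)$ is finitely generated, so is the group of elements of $B(L)$ of finite order modulo $\Lambda$.
- **(B4)** $G_{F_0}$ acts faithfully on $\psi M$ for every nonzero $\psi\in D$.

All the axioms are verified for our examples in Section 4. By (B1) the algebra $D$ is semisimple. By (B4) each simple factor of $D$ cuts out an infinite-dimensional part of $M$. Hence the quotient of $M$ by any finite-dimensional $D$-submodule contains free $D$-modules of every finite rank.

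Fix $l$ and $L\supset F_0$. Suppose that $p(w)\neq l$ and that $P$ has finite order modulo $N_w$. By (A3), the $l$-primary component of the class of $P$ is represented by a unique element $s_w(P)\in B_l$. By (A2),
$$s_{\sigma w}(\sigma P)=\sigma s_w(P).\tag{2.1}$$

For $P\in B(L)$ choose $P_k\in B$ with $P_0=P$ and $lP_{k+1}=P_k$. We obtain the continuous Kummer cocycle
$$c_P:G_L\longrightarrow T_l,\qquad c_P(g)=(gP_k-P_k)_k.$$
Another choice changes $c_P(g)$ by $(g-1)t$ with $t\in T_l$. Therefore the following are well defined:
$$\Phi_u(P)=c_P(u)\in T_l\qquad(u\in H_L),$$
$$s_g(P)=(g-1)^{-1}c_P(g)\in V_l/T_l\qquad(g\in G_L,\ g-1\text{ invertible on }V_l).$$
Both are $\mathcal O$-linear in $P$. The map $\Phi_u$ kills torsion, while $s_g$ sends a torsion point to its $l$-primary component.

**Lemma 2.1.** *Let $\Lambda\subset B(L)$ be finitely generated, and let $\mathcal P$ be a set of primes of density one. Let $h\in G_L$ act on $T_l$ as a scalar $\lambda$ of infinite order. For every $u\in H_L$ and $m\geq1$ there is a place $w$ above $\mathcal P$ such that*
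$$s_w(P)=s_h(P)+\frac{\Phi_u(P)}{\lambda^m-1}\quad\text{in }V_l/T_l,\qquad P\in\Lambda.\tag{2.2}$$

*Proof.* The cocycle relation gives
$$c_P(uh^m)=\Phi_u(P)+(1+\lambda+\dots+\lambda^{m-1})c_P(h).$$
Thus the right side of (2.2) is $s_{uh^m}(P)$. The restriction $s_g|_\Lambda$ is a locally constant function of $g$.

Remove from $\mathcal P$ the prime $l$, the set $S$, and the finitely many primes excluded by (A3) for generators of $\Lambda$. By Chebotarev's theorem, some $g\in G_L$ with $s_g|_\Lambda=s_{uh^m}|_\Lambda$ fixes a place $w$ above $\mathcal P$. For $P\in\Lambda$ put $z=(s_w(P_k))_k\in V_l$. By (2.1) we have $(g-1)z=c_P(g)$. Hence $s_w(P)=z_0=s_g(P)$. $\square$

The next lemma is the usual openness statement of Kummer theory, cf. [Ri] and [BGK, Lemma 2.13]. We include the proof because we need it for modules which are not free.

**Lemma 2.2.** *Let $W\subset B(L)\otimes\mathbb Q$ be a finite-dimensional $D$-submodule. The homomorphism $\Phi:H_L\to\operatorname{Hom}_D(W,V_l)$ has open image.*

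*Proof.* The inverse image $\Lambda$ of $W$ in $B(L)$ is finitely generated by (B3). It is saturated, so $\Lambda/l^k\Lambda$ embeds in $H^1(G_L,B[l^k])$. Passing to the limit, we embed $W\otimes\mathbb Q_l$ in $H^1(G_L,V_l)$.

The group $G_L/H_L$ contains a scalar different from $1$, so $H^1(G_L/H_L,V_l)=0$ by Sah's lemma. Restriction to $H_L$ is therefore injective. Consequently no nonzero element of $W\otimes\mathbb Q_l$ is killed by all $\Phi_u$.

Let $C$ be the image of $\mathbb Q_l[G_L]$ in $\operatorname{End}(V_l)$, and put $Y=\operatorname{Hom}_D(W,V_l)$. By (B1) the algebra $C$ is semisimple, and evaluation gives
$$W\otimes\mathbb Q_l\cong\operatorname{Hom}_C(Y,V_l).$$
Indeed, this holds for $W=D$, and hence for direct summands of free modules.

Since $\Phi_{gug^{-1}}=g\Phi_u$, the $\mathbb Q_l$-span of the image of $\Phi$ is a $C$-submodule of $Y$. If it were proper, a nonzero $C$-linear map $Y\to V_l$ would vanish on it. This was excluded above. The image of $\Phi$ is thus a compact subgroup which spans $Y$, and so it is open. $\square$

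**Lemma 2.3.** *Let $R$ be a semisimple $\mathbb Q_l$-algebra and $V$ a faithful $R$-module of dimension $d$. Let $\iota:U\to W$ be a map of finite-dimensional $R$-modules whose image contains a free module of rank $2d$. Let $f:U\to W$ be $\mathbb Q_l$-linear. Suppose that*
$$Z=\{x\in\operatorname{Hom}_R(W,V): xf=\theta x\iota\ \text{ for some }\theta\in\operatorname{End}_{\mathbb Q_l}(V)\}$$
*is Zariski dense in $\operatorname{Hom}_R(W,V)$. Then $f=\theta\iota$ for some $\theta\in R$.*

*Proof.* Regard $Y=\operatorname{Hom}_R(W,V)$ as an affine space. Let $Y^\circ$ be the open subset on which $x\iota$ is surjective. Write $W=R^d\oplus R^d\oplus W'$, with the first two summands in the image of $\iota$. Then $Y=V^d\times V^d\times Y'$. Outside $Y^\circ$, the determinants on both factors $V^d$ vanish. So $Y\setminus Y^\circ$ has codimension at least two.

On $Y^\circ$, membership in $Z$ is the closed condition that $(x\iota,xf):U\to V\oplus V$ has rank at most $d$. By density it holds throughout $Y^\circ$. Hence there is a unique $\theta(x)$ with
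$$xf=\theta(x)\,x\iota,\qquad x\in Y^\circ.$$
The function $\theta(x)$ is regular, because $x\iota$ locally has a regular right inverse. By the codimension bound it extends to a polynomial map on $Y$. It satisfies $\theta(ax)=\theta(x)$ for all scalars $a\neq0$, so it is a constant $\theta$. Thus $xf=\theta x\iota$ for every $x\in Y$.

For $c\in\operatorname{End}_R(V)$ and $x\in Y^\circ$ we get $\theta cx\iota=cxf=c\theta x\iota$. So $\theta$ commutes with $c$, and $\theta\in R$ by the double centralizer theorem. Now $x(f-\theta\iota)=0$ for all $x\in Y$. These maps separate the points of $W$, since $V$ is faithful. $\square$

## 3. Main results

Throughout this section $\varphi$ is an endomorphism of the group $B$ with the following property, for some set $\mathcal P$ of primes of density one:
$$\text{for every } w \text{ above }\mathcal P\text{ there is } w' \text{ with } p(w')=p(w)\text{ and }\varphi(N_w)\subset N_{w'}.\tag{3.1}$$
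Put $\varphi_\sigma=\sigma^{-1}\varphi$ for $\sigma\in G$. This map also satisfies (3.1), and it acts on $M$ and on every $T_l$.

The group $G$ is transitive on the places above a prime. So for each $w$ above $\mathcal P$ there is a $\sigma$ with $\varphi_\sigma(N_w)\subset N_w$. For such a $\sigma$,
$$s_w(\varphi_\sigma Q)=\varphi_\sigma(s_wQ)\tag{3.2}$$
whenever $s_w(Q)$ is defined.

Let $W_0\subset M$ be a finite-dimensional subspace stable under $D$ and $G$. We call a finite-dimensional $D$-submodule $U\subset M$ *large modulo $W_0$* if its image in $M/W_0$ contains a free module of rank $2d$. Such submodules form a directed family with union $M$.

**Proposition 3.1.** *Let $P\in B$, and assume that $W_0$ contains the images of $P$ and $\varphi(P)$. Let $U$ be large modulo $W_0$, and let $l$ be a prime. Then there are $\sigma\in G$ and $\theta\in D$ such that:*

(a) *$(\varphi_\sigma-\theta)U\subset W_0$;*

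(b) *$\theta T_l\subset T_l$;*

(c) *if $\theta\in\mathcal O$ and $\varphi_\sigma(P)-\theta P$ is torsion, then its $l$-primary component is zero.*

*Proof.* **Step 1.** Choose a finitely generated subgroup $\Lambda\subset B$ spanning $U$. Choose a finitely generated subgroup $\Lambda'$, stable under $\mathcal O$ and $G$, which contains $\Lambda$, $\varphi(\Lambda)$, $P$ and $\varphi(P)$, and whose span $W$ contains $W_0$. Let $L\supset F_0$ be Galois over $\mathbb Q$, with $\Lambda'\subset B(L)$.

Put $Y=\operatorname{Hom}_D(W/W_0,V_l)$ and
$$Z_\sigma=\{x\in Y: x\varphi_\sigma=\theta x\text{ on }U\text{ for some }\theta\in\operatorname{End}_{\mathbb Q_l}(V_l)\}.$$
The restriction of $\varphi_\sigma$ to $\Lambda+\mathbb ZP$ depends only on $\sigma|_L$. So there are finitely many sets $Z_\sigma$.

By Lemma 2.2 the image of $\Phi$ meets $Y$ in a lattice, which is Zariski dense. Choose $u\in H_L$ such that $x=\Phi_u$ lies in $Y$, maps $U\otimes\mathbb Q_l$ onto $V_l$, and lies in none of those $Z_\sigma$ which fail to be Zariski dense.

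**Step 2.** By (B2) some $h\in G_L$ acts as a scalar $\lambda$ of infinite order. The nonzero numbers $\varepsilon_j=\lambda^{j!}-1$ tend to $0$ in $\mathbb Z_l$. Lemma 2.1 gives places $w_j$ above $\mathcal P$ with
$$s_{w_j}=s_h+\varepsilon_j^{-1}x\quad\text{on }\Lambda'.$$
Choose $\sigma_j$ satisfying (3.2) for $w_j$. After passing to a subsequence, $\sigma_j\to\sigma$ in $G$ and $\sigma_j|_L=\sigma|_L$.

Let $\tau$ denote the action of $\varphi$ on $T_l$ and $V_l$. For $Q\in\Lambda+\mathbb ZP$, equation (3.2) reads
$$s_h(\varphi_\sigma Q)+\varepsilon_j^{-1}x(\varphi_\sigma Q)=\sigma_j^{-1}\tau\bigl(s_h(Q)+\varepsilon_j^{-1}x(Q)\bigr)\quad\text{in }V_l/T_l.\tag{3.3}$$
Let $l^a$ kill the finite group $s_h(\Lambda')$. Then
$$x(\varphi_\sigma Q)-\sigma_j^{-1}\tau\,x(Q)\in l^{-a}\varepsilon_jT_l.$$
Letting $j\to\infty$, we obtain
$$x\varphi_\sigma=\sigma^{-1}\tau\,x\quad\text{on }U.\tag{3.4}$$

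**Step 3.** By (3.4) we have $x\in Z_\sigma$, so $Z_\sigma$ is Zariski dense. Lemma 2.3 gives $\theta\in D\otimes\mathbb Q_l$ such that $\varphi_\sigma$ and $\theta$ agree as maps $U\to(W/W_0)\otimes\mathbb Q_l$. Take $Q\in U$ generating a free module of rank one in $W/W_0$. Then $\theta Q$ is a rational point of $DQ\otimes\mathbb Q_l$, whence $\theta\in D$. This proves (a).

Comparing (a) with (3.4), and using that $x(U)$ spans $V_l$, we find $\theta=\sigma^{-1}\tau$ on $V_l$. This proves (b).

Finally, $x$ kills $P$ and $\varphi_\sigma(P)$. For $Q=P$ and large $j$, equation (3.3) therefore gives $s_h(\varphi_\sigma P)=\theta s_h(P)$. If $\theta\in\mathcal O$, this says that $s_h(\varphi_\sigma P-\theta P)=0$, which proves (c). $\square$

We shall use that *an open subgroup of $G$ has trivial centralizer*. To see this, recall that the decomposition groups of distinct finite places of $\overline{\mathbb Q}$ intersect trivially [NSW, §12.1]. If $\sigma$ centralizes $G_L$, then $w$ and $\sigma w$ have the same nontrivial decomposition group in $G_L$. So $\sigma$ fixes every finite place, and $\sigma=1$.

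**Theorem 3.2.** *If $\varphi$ satisfies (3.1), then $\varphi=\sigma\psi$ with $\sigma\in G$ and $\psi\in\mathcal O$. If $\varphi\neq0$, then $\sigma$ is unique.*

*Proof.* For $U$ large modulo $W_0$ put
$$\Sigma(U,W_0)=\{\sigma\in G:(\varphi_\sigma-\theta)U\subset W_0\text{ for some }\theta\in D\}.$$
This set is closed, decreases as $U$ grows, and is nonempty by Proposition 3.1 with $P=0$. For a given $\sigma$ the element $\theta$ is unique. By compactness,
$$\Sigma(W_0)=\bigcap_U\Sigma(U,W_0)\ne\varnothing .$$
For $\sigma\in\Sigma(W_0)$, a single $\theta\in D$ satisfies $(\varphi_\sigma-\theta)M\subset W_0$.

**Step 1.** Take $\sigma\in\Sigma(0)$ and replace $\varphi$ by $\varphi_\sigma$. We may then assume that $\varphi$ acts on $M$ as an element $\psi\in D$. We must prove that $\psi\in\mathcal O$ and that $\varphi=\psi$ on $B$.

Suppose first that $\psi=0$, so that $\varphi(B)$ is torsion. In every application of Proposition 3.1, part (a) forces $\theta=0$. Part (c) then shows that every primary component of every $\varphi(P)$ vanishes. So $\varphi=0$. From now on assume $\psi\ne0$.

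**Step 2.** We claim that $\Sigma(W_0)=\{1\}$ for every $W_0$. Suppose that $\sigma^{-1}\psi-\theta$ maps $M$ into $W_0$. Choose $L\supset F_0$, Galois over $\mathbb Q$, with $W_0\subset M^{G_L}$. Averaging over orbits gives
$$M=M^{G_L}\oplus M',\qquad M'=\sum_{\gamma\in G_L}(\gamma-1)M.$$
Both summands are stable under $G$ and $D$. Hence $\sigma^{-1}\psi=\theta$ on $M'$. For $\gamma\in G_L$ it follows that, on $M'$,
$$\gamma\sigma^{-1}\psi=\gamma\theta=\theta\gamma=\sigma^{-1}\gamma\psi .$$
Thus $\sigma\gamma\sigma^{-1}$ and $\gamma$ agree on $\psi M'$. Both belong to $G_L$, so both act trivially on $\psi M^{G_L}$. By (B4) they are equal. So $\sigma$ centralizes $G_L$, and $\sigma=1$.

**Step 3.** Fix $P\in B$ and a prime $l$, and choose $W_0$ containing the images of $P$ and $\varphi(P)$. Choose $Q\in B$ generating a free $D$-module of rank one in $M/W_0$.

The stabilizer of the two points $\varphi(P)$ and $\varphi(Q)$ is open in $G$. By Step 2 and compactness, it contains $\Sigma(U,W_0)$ for some large $U$ containing the image of $Q$. Apply Proposition 3.1 to this $U$. The resulting $\sigma$ fixes $\varphi(Q)$, so (a) gives $\theta=\psi$.

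By (b), $\psi$ preserves $T_l$. As $l$ is arbitrary, (B1) gives $\psi\in\mathcal O$. Since $\sigma$ also fixes $\varphi(P)$, part (c) shows that the torsion point $\varphi(P)-\psi P$ has trivial $l$-primary component. This holds for all $l$ and $P$, so $\varphi=\psi$.

Uniqueness follows from $\Sigma(0)=\{1\}$. $\square$

## 4. Corollaries of Theorem 3.2

**Theorem 4.1.** *Let $A,A'$ be abelian varieties over $\overline{\mathbb Q}$, and let $\varphi:A(\overline{\mathbb Q})\to A'(\overline{\mathbb Q})$ be a nonzero homomorphism of groups. Suppose that, for all $p$ in a set of density one and every $w\mid p$, there is a $w'\mid p$ with $\varphi(N_w(A))\subset N_{w'}(A')$. Then $\varphi=f\circ\sigma$ for a unique $\sigma\in G$ and a homomorphism of abelian varieties $f:A^\sigma\to A'$.*

*Proof.* Choose a model of $A\times A'$ over a number field, and let $C$ be its Weil restriction to $\mathbb Q$. Both $A$ and $A'$ are direct factors of $C_{\overline{\mathbb Q}}$. Put $B=C(\overline{\mathbb Q})$ and $\mathcal O=\operatorname{End}(C_{\overline{\mathbb Q}})$, and let $N_w$ be the kernels of reduction.

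Axioms (A1)–(A3) are standard properties of abelian varieties and good reduction. Axiom (B1) is Faltings's theorem [Fa], together with the fact that an endomorphism killing $C[m]$ is divisible by $m$. Axiom (B2) is Bogomolov's theorem [Bo], and (B3) follows from the Mordell–Weil theorem.

To prove (B4), let $C_1\subset C_{F_0}$ be an abelian subvariety of dimension $e\geq1$. Suppose that $\gamma\in G_{F_0}$ acts trivially on $C_1(\overline{\mathbb Q})\otimes\mathbb Q$. Choose a finite surjective $F_0$-morphism $\pi$ from an affine open subset of $C_1$ to $\mathbb A^e$, and a number field $L\supset F_0$.

The points $P$ with $\pi(P)\in L^e$ have bounded degree. The torsion points $\gamma P-P$ then have bounded degree as well, so they form a finite set by Northcott's theorem. Hence the pairs $(t,\gamma t)$, with $t\in L^e$, lie in a closed subset of $\mathbb A^{2e}$ of dimension $e$.

If $\gamma|_L$ were not the identity, these pairs would form a $\mathbb Q$-vector space spanning $\overline{\mathbb Q}^{2e}$, by the independence of field embeddings. They would then be Zariski dense. So $\gamma$ is the identity on every $L$, which proves (B4).

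Now let $\widetilde\varphi$ be the composite
$$C(\overline{\mathbb Q})\to A(\overline{\mathbb Q})\xrightarrow{\varphi}A'(\overline{\mathbb Q})\to C(\overline{\mathbb Q}).$$
It satisfies (3.1), so $\widetilde\varphi=\sigma\psi=(\sigma\psi\sigma^{-1})\sigma$ with $\psi\in\mathcal O$. The subvariety $\sigma(A)\subset C_{\overline{\mathbb Q}}$ is $A^\sigma$. Restricting $\sigma\psi\sigma^{-1}$ to it and projecting to $A'$ gives $f$. Conversely, any expression $\varphi=f\circ\sigma$ puts $\widetilde\varphi$ in $\sigma\mathcal O$, so $\sigma$ is unique. $\square$

We turn to $B=K_{2n+1}(\overline{\mathbb Q})$. For $n=0$ put $N_w=\{x\in\overline{\mathbb Q}^\times:w(x-1)>0\}$. For $n\ge1$ we use the following known facts; see [W, Chapters IV–VI] and [B].

- **(K1)** For a number field $L$, the group $K_{2n+1}(L)=K_{2n+1}(\mathcal O_L)$ is finitely generated (Quillen, Soulé). This gives maps $r_w:B\to K_{2n+1}(\overline{\mathbb F}_p)$, and we put $N_w=\ker r_w$.
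- **(K2)** The group $K_{2n+1}(\mathbb F_q)$ is cyclic of order $q^{n+1}-1$ and embeds in $K_{2n+1}(\overline{\mathbb F}_q)$ (Quillen).
- **(K3)** The group $B$ is divisible, with torsion subgroup $\mathbb Q/\mathbb Z(n+1)$. The map $r_w$ is bijective on torsion of order prime to $p(w)$ (Suslin).
- **(K4)** For totally imaginary $L$ and every $l$, there is a natural isomorphism $K_{2n+1}(L)\otimes\mathbb Z_l\cong H^1(G_L,\mathbb Z_l(n+1))$ (a consequence of the Rost–Voevodsky theorem).
- **(K5)** Let $L$ be totally imaginary and Galois over $\mathbb Q$, with group $\Gamma$, and let $c\in\Gamma$ be a complex conjugation. Then $K_{2n+1}(L)\otimes\mathbb R$ is isomorphic to the space of functions $f:\Gamma\to\mathbb R$ with $f(cg)=(-1)^nf(g)$, on which $\Gamma$ acts by right translation (Borel).

The transfer maps show that $M^{G_L}=K_{2n+1}(L)\otimes\mathbb Q$ for every number field $L$.

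In each of our examples (a nonzero abelian variety, $\mathbb G_m$, or a K-group) the kernel determines the residue characteristic:
$$p(w)\text{ is the only prime } l \text{ for which } \#(B/N_w)[l]<\#B[l].\tag{4.1}$$
Indeed, equality holds for $l\ne p(w)$ by (A3). In characteristic $p$, an abelian variety of dimension $e$ has at most $p^e$ geometric points killed by $p$. In the other examples $B/N_w$ has no $p$-torsion.

**Theorem 4.2.** *Let $n\geq0$. Every endomorphism of $K_{2n+1}(\overline{\mathbb Q})$ satisfying (3.1) has the form $m\sigma$, with $m\in\mathbb Z$ and $\sigma\in G$. The group of automorphisms which permute the $N_w$ is $\{\pm1\}\times G$.*

*Proof.* Take $\mathcal O=\mathbb Z$, $F_0=\mathbb Q$ and $S=\varnothing$. We have $T_l=\mathbb Z_l(n+1)$, which gives (B1) and (B2). Axioms (A1)–(A3) are clear for $n=0$, and follow from (K1)–(K3) for $n\ge1$.

For $n=0$, axiom (B3) follows from the $S$-unit theorem, and (B4) is proved as in Theorem 4.1.

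Let $n\geq1$. No open subgroup of $G$ has nonzero invariants in $T_l$. Hence (K4) and inflation–restriction give $B(L)=K_{2n+1}(L)$ for totally imaginary $L$. Thus every $B(L)$ is finitely generated, which gives (B3). The kernel of the representation in (K5) is a normal subgroup contained in $\langle c\rangle$. It is trivial when $c$ is not central, for example when $\sqrt[3]{2}\in L$. This gives (B4).

The first assertion is now Theorem 3.2. By (4.1), an automorphism which permutes the $N_w$ satisfies (3.1). Its injectivity on torsion forces $m=\pm1$. Conversely, every $\pm\sigma$ permutes the $N_w$, and these maps are distinct by the uniqueness in Theorem 3.2. $\square$

To pass from supports to kernels we use the theorem of Rumely [Ru] and Moret-Bailly [MB], in the following form.

> Let $R$ be obtained from the ring of integers of a number field $L$ by inverting finitely many primes, and let $\Sigma$ be a set of inverted primes. Let $X\to\operatorname{Spec}R$ be smooth, separated, surjective and of finite type, with geometrically irreducible generic fibre. Given nonempty open sets $\Omega_v\subset X(L_v)$ for $v\in\Sigma$, there is a point of $X$ over the integral closure of $R$ in $\overline{\mathbb Q}$ all of whose conjugates over $L$ lie in $\Omega_v$, for each $v\in\Sigma$.

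Let $\mathcal X$ be the space of finite places of $\overline{\mathbb Q}$ not above $S$, with the inverse limit topology. It is locally compact, Hausdorff and totally disconnected. A compact open subset consists of all places above a finite set of primes of some number field. The support of a nonzero point is such a subset.

**Lemma 4.3.** *Let $A$ be a nonzero abelian variety with good reduction outside $S$. Let $\Omega\subset\mathcal X$ be compact and open, and let $Q\in A(\overline{\mathbb Q})$. Then $\Omega\subset\operatorname{supp}Q$ if and only if there is a point $P$ with*
$$\operatorname{supp}P=\operatorname{supp}(P+Q)=\Omega.$$
*In particular, every such $\Omega$ is a support.*

*Proof.* If $P$ exists, then $Q\in N_w$ for all $w\in\Omega$, because $N_w$ is a group.

Conversely, assume $\Omega\subset\operatorname{supp}Q$. Choose $L$ over which $A$ and $Q$ are defined, $A$ has good reduction outside $S$, and $\Omega$ is the set of places above a finite set $\Sigma$ of primes. Let $R$ be the ring of $(S\cup\Sigma)$-integers of $L$. Let $X$ be the complement of the sections $0$ and $-Q$ in the abelian scheme over $R$ extending $A$. For $v\in\Sigma$, let $\Omega_v$ be the kernel of reduction in $A(L_v)$, with $0$ and $-Q$ removed.

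The point $P$ supplied by the theorem above reduces to zero on $\Omega$, and so does $P+Q$. Neither point reduces to zero elsewhere in $\mathcal X$. The last assertion is the case $Q=0$. $\square$

**Theorem 4.4.** *Let $A,A'$ be nonzero abelian varieties over $\overline{\mathbb Q}$ with good reduction outside $S$, and let $\varphi:A(\overline{\mathbb Q})\to A'(\overline{\mathbb Q})$ be an isomorphism of groups. The following are equivalent:*

1. *$\varphi=f\circ\sigma$ for some $\sigma\in G$ and some isomorphism $f:A^\sigma\to A'$;*
2. *$\varphi$ maps $\{N_w(A):w\in\mathcal X\}$ onto $\{N_w(A'):w\in\mathcal X\}$;*
3. *for all $P,Q$, we have $\operatorname{supp}P=\operatorname{supp}Q$ if and only if $\operatorname{supp}\varphi(P)=\operatorname{supp}\varphi(Q)$.*

*Proof.* Under (1) we have $\operatorname{supp}\varphi(P)=\sigma(\operatorname{supp}P)$, which gives (3).

Assume (3). By Lemma 4.3, the rule $\operatorname{supp}P\mapsto\operatorname{supp}\varphi(P)$, for $P\neq0$, permutes the compact open subsets of $\mathcal X$. The same lemma expresses inclusion of supports through addition and equality of supports. So this permutation is an automorphism of the lattice of compact open sets.

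By Stone duality, the points of $\mathcal X$ correspond to the prime filters of this lattice. We obtain a permutation $w\mapsto w'$ of $\mathcal X$ such that $w\in\operatorname{supp}P$ exactly when $w'\in\operatorname{supp}\varphi(P)$. This means that $\varphi(N_w(A))=N_{w'}(A')$, and (2) follows.

Assume (2). By (4.1), corresponding kernels have the same residue characteristic. Theorem 4.1 gives $\varphi=f\circ\sigma$. The homomorphism $f$ is bijective on points, so it is an isomorphism, the characteristic being zero. $\square$

**Corollary 4.5.** *Let $A\neq0$, and let $F$ be its field of moduli, so that $G_F=\{\sigma\in G:A^\sigma\cong A\}$. The group $\mathcal G$ of automorphisms of $A(\overline{\mathbb Q})$ satisfying condition (3) fits into an exact sequence*
$$1\longrightarrow\operatorname{Aut}(A)\longrightarrow\mathcal G\longrightarrow G_F\longrightarrow1 .$$

*Proof.* Send $f\circ\sigma$ to $\sigma$, using Theorem 4.4 and the uniqueness in Theorem 4.1. $\square$

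Our last result needs only the finitely generated K-groups of the given fields.

**Theorem 4.6.** *Let $n\ge1$, and let $F,F'$ be number fields. If $n$ is odd, assume that neither is totally real. If $n$ is even, assume that neither is a CM field. Let $\varphi:K_{2n+1}(F)\to K_{2n+1}(F')$ be an isomorphism. Suppose that for almost every prime $v$ of $F$ there are a prime $v'$ of $F'$ and an isomorphism of the K-groups of the residue fields*
$$\varphi_v:K_{2n+1}(\kappa_v)\longrightarrow K_{2n+1}(\kappa_{v'})$$
*with $\varphi_vr_v=r_{v'}\varphi$. Then there is an isomorphism of fields $\sigma:F\to F'$ such that $\varphi=\pm\sigma_*$ modulo torsion.*

*Proof.* **Step 1.** By (K2), the primes $v$ and $v'$ have the same residue characteristic. Let $L$ be a totally imaginary Galois extension of $\mathbb Q$ containing $F$ and $F'$, with group $\Gamma$. We work in the system of Theorem 4.2. Fix $l$, and fix $h\in G_L$ as in Lemma 2.1.

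Let $P\in K_{2n+1}(F)$. We claim that, in $M$, one of the elements $Q_\sigma=\sigma^{-1}\varphi(P)$, with $\sigma\in\Gamma$, lies in $\mathbb QP$. Suppose not. Replacing $P$ by a multiple, assume that $s_h(P)=0$. By Lemma 2.2 there is a $u\in H_L$ with $\Phi_u(P)=0$ and $\Phi_u(Q_\sigma)\neq0$ for all $\sigma$.

Apply Lemma 2.1 with $\lambda^m$ sufficiently close to $1$. We obtain places $w$, of arbitrarily large residue characteristic, such that $s_w(P)=0$ and $s_w(Q_\sigma)\ne0$ for all $\sigma$. Let $v$ be the prime of $F$ below $w$. Then $r_v(P)$ has order prime to $l$. By (2.1), the reduction of $\varphi(P)$ has order divisible by $l$ at every prime of $F'$ above $p(w)$. This contradicts the hypothesis and proves the claim.

Thus $M^{G_F}$ is the union of the subspaces on which $\sigma^{-1}\varphi$ acts as a scalar $a\in\mathbb Q$. For each $\sigma$ only finitely many of these are nonzero, so one of them is the whole space. Hence $\varphi=a\sigma$ on $M^{G_F}$. This space is nonzero by (K5), so $a\ne0$ and
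$$M^{G_{\sigma F}}=M^{G_{F'}}.\tag{4.2}$$

**Step 2.** We show that the pointwise stabilizer of $M^{G_F}$ in $\Gamma$ is $H=\operatorname{Gal}(L/F)$. By (K5), the space $M^{G_F}\otimes\mathbb R$ is spanned by the functions
$$f_g=\mathbf 1_{gH}+(-1)^n\mathbf 1_{cgH},\qquad g\in\Gamma.$$
Suppose that $\gamma\notin H$ fixes them all.

If $n$ is odd, choose $g$ with $cgH\neq gH$, which is possible since $F$ is not totally real. Then $gH$ is the set on which $f_g=1$. So $gH\gamma=gH$, a contradiction.

If $n$ is even, each set $gH\cup cgH$ is stable under right multiplication by $\gamma$. Hence $gH\gamma=cgH$, that is, $H\gamma=g^{-1}cgH$, for every $g$. It follows that $\gamma$ normalizes $H$, and that it induces a nontrivial automorphism of $F$ which is complex conjugation in every embedding. Then $F$ is a CM field, again a contradiction.

The same argument applies to $F'$, so (4.2) gives $\sigma F=F'$. Modulo torsion, both $\varphi$ and $\sigma_*$ are isomorphisms between the same nonzero lattices. Therefore $a=\pm1$. $\square$

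Part (2) of Theorem C follows. Indeed, the rank of $K_3(F)$ decides whether $F$ is totally real. If it is not, apply Theorem 4.6 with $n=1$. If it is, apply it with $n=2$.
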